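\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\clp}{\operatorname{clip}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fair and Stable Data Exchange Is Hard at Constant Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exchange of data is \emph{reciprocal} if every participant receives as much utility as it is credited with providing. It is \emph{core-stable} if no group can make all its members better off using only its own data. Akrami and Ray Chaudhury showed that, for supermodular utilities with Shapley credits, finding such an exchange is PPAD-hard at inverse-polynomial accuracy. This left room for a polynomial-time approximation scheme. We prove that the problem is PPAD-hard at an absolute constant accuracy. Hardness holds even when every agent interacts with a bounded number of others, utilities and shares are $1$-Lipschitz, and only coalitions of at most three agents may deviate. The reduction starts from the recent PCP theorem for PPAD. Two algorithms mark the limits of the result. Stability against pairs admits an approximation scheme, so the coalition size three is optimal. Against all coalitions, every accuracy above $1/2$ is attainable in polynomial time.
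\end{abstract}

\section{Introduction}

\paragraph{Data exchange.}
In the model of Akrami, Ray Chaudhury, Garg, and Murhekar~\cite{ACGM}, agents give one another fractions of their datasets, and no money changes hands. A sharing rule, here the Shapley value, splits each agent's utility into credits for its donors. \emph{Reciprocity} asks that an agent's credits add up to its own utility. \emph{Core stability} asks that no coalition can improve all its members by pooling their data. The two requirements can always be met together, and under mild computational assumptions the approximate search problem lies in $\PPAD$~\cite{ACGM}.

\paragraph{The complexity of fair and stable exchange.}
Akrami and Ray Chaudhury~\cite{AC} separated overlapping from complementary datasets. For submodular utilities with a polynomial Lipschitz bound they gave an FPTAS. For supermodular utilities they proved $\PPAD$-hardness at inverse-polynomial additive accuracy~\cite[Theorem~4.6]{AC}, which is the strongest lower bound we know for the problem. In their hard instances, all agents but one have utility $O(1/n^2)$. At any fixed accuracy, sharing nothing solves these instances once $n$ is large. It was therefore open whether complementary datasets admit a PTAS.

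\paragraph{Our contributions.}
We show that they do not, unless $\PPAD\subseteq\FP$. All three results below concern monotone lattice-supermodular utilities with values in $[0,1]$, Shapley shares, and additive errors.
\begin{enumerate}
\item \emph{Hardness at constant accuracy.} There is an absolute constant $\eps_*>0$ such that finding an $\eps_*$-reciprocal, $\eps_*$-core-stable exchange is $\PPAD$-hard (Theorem~\ref{thm:main}). The instances have bounded degree, their utilities and shares are $1$-Lipschitz and exactly computable, and only coalitions of two or three agents are needed.
\item \emph{Three agents are necessary.} The hardness in~\cite{AC} needs stability only against pairs. We give an approximation scheme for that version of the problem (Theorem~\ref{thm:pairs}), so it cannot be the source of hardness at constant accuracy.
\item \emph{The constant is at most $1/2$.} For every $\eps>1/2$, an $\eps$-reciprocal, $\eps$-core-stable exchange can be found in polynomial time (Theorem~\ref{thm:half}).
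\end{enumerate}
The first result uses the PCP theorem for $\PPAD$, conjectured in~\cite{BPR} and proved in a recent preprint of OpenAI~\cite{PCP}. We use it as a black box and state it as Theorem~\ref{thm:pcp}. Our constant $\eps_*$ is very small, and we do not determine where between $\eps_*$ and $1/2$ the problem becomes tractable.

\subsection{Technical Overview}

\paragraph{The reduction of Akrami and Ray Chaudhury.}
Their instance is a star. The threat of a bilateral deviation fixes the credit of each leaf, and product terms in the center's utility turn these fixed credits into the equations of a circuit. The center has one unit of utility to distribute, so at constant accuracy this construction holds only a constant-size circuit. We keep their star as a component, which we call a \emph{hub}. The new difficulty is communication between hubs.

\paragraph{The obstacle: connections can be reversed.}
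We force one hub to credit another by placing both in a three-agent coalition. The second hub can then also credit the first. The division between the two directions is a free variable, restricted only by the overall balance of each hub. By pushing credit around a cycle against the direction of the signals, a solution can switch off some connection of that cycle in the direction we need. We do not remove this freedom. We design a computation that is correct however it is used.

\paragraph{Overview of PPAD hardness.}
We first build \emph{wires} that carry one number each way. A solution may shrink either number toward zero. However, every wire is intact in at least one direction, and reciprocity forces almost half of the wires at each hub to be intact toward it. An error-correcting code turns a bundle of wires into a channel for vectors, which delivers either the correct vector or a weight of zero.

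We then use one hub for each $k$-tuple of circuit nodes, so that each channel serves $k$ computations at once. Every hub hears a constant fraction of its channels. As in parallel repetition~\cite{Raz}, an event of constant probability hardly affects most of the $k$ coordinates. Hence in some coordinate almost all hubs hear the inputs they need. A maximum principle shows that the copies of almost every circuit node agree and satisfy their gate. A small fraction of gates may be lost, which is why we start from a PCP.

\subsection{Further Related Work}

Bhaskara et al.~\cite{BGIKMS} study exchanges that are balanced in expectation. Other models of data exchange include sharing costs~\cite{Song}, competing participants~\cite{TSCM}, or strategic data collection~\cite{HPY}.

Constant-accuracy $\PPAD$-hardness is usually derived from generalized circuits~\cite{Rub} or Pure-Circuit~\cite{Pure}, with every gate enforced. Reductions that lose a fraction of the gates have been used for Fisher markets~\cite{Fisher} and Hylland--Zeckhauser equilibria~\cite{HZ}. Keeping replicas together by expander averaging, while a weak update moves them, is a technique used in~\cite{PCP}. There the averaging operator is fixed, whereas ours is chosen by the solution. Agreement under faulty links has also been studied in distributed computing~\cite{TV}. Our code is a variant of random periodic features~\cite{RR}.

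\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, Section~\ref{sec:alg} gives the two algorithms, and Section~\ref{sec:hard} proves the hardness theorem. The last two sections are independent.

\section{Preliminaries}\label{sec:prelim}

An exchange among $n$ agents is a matrix $x\in[0,1]^{n\times n}$, in which donor $i$ gives the fraction $x_{ij}$ of its data to recipient $j$. The utility $u_j:[0,1]^n\to[0,1]$ is a continuous monotone function of the bundle $x_{\cdot j}$, with $u_j(0)=0$. All utilities in this paper are \emph{lattice-supermodular}:
\[
u_j(z)+u_j(z')\le u_j(z\vee z')+u_j(z\wedge z').
\]
Let $z[S]$ be the bundle $z$ with all coordinates outside $S$ set to zero, and let $\one_S=\one[S]$. The \emph{Shapley share} $c_{ij}(z)$ is the expectation of $u_j(z[S\cup\{i\}])-u_j(z[S])$, where $S$ is the set of donors before $i$ in a uniformly random order. We write $u_j(x)$ and $c_{ij}(x)$ for the values at $x_{\cdot j}$, and $\clp(t)=\min\{1,\max\{0,t\}\}$. Lipschitz bounds refer to the $\ell_\infty$ norm.

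\begin{definition}
The \emph{credit} of agent $i$ is $\sum_jc_{ij}(x)$, and its \emph{surplus} is $\Delta_i=\sum_jc_{ij}(x)-u_i(x)$. An exchange is \emph{$\eps$-reciprocal} if $|\Delta_i|\le\eps$ for all $i$. A nonempty coalition $T$ is \emph{$\eps$-blocking} if $u_i(\one_T)>u_i(x)+\eps$ for all $i\in T$. An exchange with no $\eps$-blocking coalition is \emph{$\eps$-core-stable}.
\end{definition}

A \emph{term} with a nonempty set $S$ of \emph{members} is a function $\Pi(z)=\prod_{i\in S}g_i(z_i)$, where each $g_i$ is continuous and nondecreasing with $g_i(0)=0$. The next facts are from \cite[Proposition~2.2 and Lemma~4.2]{AC}.

\begin{proposition}\label{prop:shapley}
Shapley shares are nonnegative, sum to the utility, vanish for a donor who gives nothing, and are nondecreasing in every coordinate. A function $\sum_r|S_r|\Pi_r$, where $\Pi_r$ is a term with members $S_r$, is monotone and lattice-supermodular, and it gives donor $i$ the share $\sum_{r:\,i\in S_r}\Pi_r$.
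\end{proposition}
\begin{proof}
The first assertions hold for the marginals along each fixed order. A term has increasing differences in every two coordinates, so it is supermodular. Its entire value is the marginal of its last member in the order, and each member is last with probability $1/|S_r|$.
\end{proof}

\section{The Algorithms}\label{sec:alg}

In this section, utilities and shares are $L$-Lipschitz for a known $L\ge1$ and can be evaluated in polynomial time. The hard instances of~\cite{AC} and of Section~\ref{sec:hard} have these properties.

\subsection{Stability against pairs}

For $i\ne j$, let $w_{ij}=c_{ij}(\one_{\{i,j\}})$. An agent that keeps its own data and credits $i$ with $w_{ij}$ has no reason to leave with $i$, as the next lemma shows.

\begin{lemma}[Bilateral comparison]\label{lem:pair}
If $z_j=1$ and $i\ne j$, then
\[
u_j(z)\ge u_j(\one_{\{i,j\}})-2\bigl(w_{ij}-c_{ij}(z)\bigr).
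\]
\end{lemma}
\begin{proof}
Let $\Phi=u_j-2c_{ij}$. The Shapley formula for two donors gives
\[
\Phi(z[\{i,j\}])=u_j(\one_{\{j\}})-u_j(z[\{i\}])\ge u_j(\one_{\{j\}})-u_j(\one_{\{i\}})=\Phi(\one_{\{i,j\}}).
\]
Now restore the other coordinates of $z$ one at a time. Suppose that adding donor $k$ produces $z[S]$. The balanced-contributions identity of the Shapley value~\cite{Myerson} reads
\[
c_{ij}(z[S])-c_{ij}(z[S\setminus\{k\}])=c_{kj}(z[S])-c_{kj}(z[S\setminus\{i\}]).
\]
Thus the share of $k$, which was zero, grows by at least as much as that of $i$. No share falls, so $\Phi$ does not decrease. Hence $\Phi(z)\ge\Phi(\one_{\{i,j\}})$.
\end{proof}

\begin{theorem}\label{thm:pairs}
For $0<\eps\le1$, an $\eps$-reciprocal exchange with no $\eps$-blocking coalition of size at most two can be found in time $(2L/\eps)^{O(1/\eps)}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
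Let $t_{ij}=\min\{w_{ij},w_{ji}\}$, and call $i$ and $j$ \emph{partners} if $t_{ij}>\eps/2$. Since $\sum_{i\neq j}w_{ij}\le\sum_ic_{ij}(\one)\le1$, each agent has at most $2/\eps$ partners.

For each $j$, consider the bundles with $z_j=1$ whose other nonzero coordinates belong to partners. For a partner $i$, the share $c_{ij}$ is zero on the face $z_i=0$ and at least $w_{ij}\ge t_{ij}$ on the face $z_i=1$. By the Poincar\'e--Miranda theorem, some such bundle has $c_{ij}=t_{ij}$ for all partners. Searching a grid of mesh at most $\eps^2/(4L)$ finds one with $|c_{ij}-t_{ij}|\le\eps^2/4$ for all partners. Give it to $j$.

Self-credits cancel and $t$ is symmetric, so $|\Delta_j|\le(2/\eps)(\eps^2/2)=\eps$. No single agent blocks, because $x_{jj}=1$. Label any pair so that $w_{ij}\le w_{ji}$. Then $w_{ij}-c_{ij}(x)\le\eps/2$, whether or not the two are partners. By Lemma~\ref{lem:pair}, agent $j$ gains at most $\eps$ by deviating with $i$.
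\end{proof}

\subsection{Stability against all coalitions}

\begin{theorem}\label{thm:half}
For rational $\alpha,\delta\in(0,1]$, an $\alpha$-reciprocal, $(1-\alpha+\delta)$-core-stable exchange can be found in time polynomial in the input size and $\log(L/\delta)$. In particular, every accuracy $\eps>1/2$ is attainable in polynomial time.
\end{theorem}
\begin{proof}
If $u_j(\one)\le\alpha$, let $z^j=\one$. Otherwise, use bisection on the diagonal to find $z^j$ with $\alpha-\delta\le u_j(z^j)\le\alpha$.

Order the agents from last to first as follows. If $S$ is the set of agents not yet placed, then $\sum_{i,j\in S}c_{ij}(z^j)\le\alpha|S|$. So some $i\in S$ has $\sum_{j\in S}c_{ij}(z^j)\le\alpha$, and we place it last among $S$. Give each $j$ the bundle $z^j$ restricted to $j$ and the agents after it.

An agent earns credit only from itself and from earlier agents. By monotonicity of the shares, its credit is at most $\alpha$. Its utility also lies in $[0,\alpha]$, so the exchange is $\alpha$-reciprocal. If $j$ is the first member of a coalition $T$, supermodularity gives
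\[
u_j(\one_T)\le u_j(\one_T\wedge z^j)+u_j(\one)-u_j(z^j)\le u_j(x)+1-\alpha+\delta.\qedhere
\]
\end{proof}

\section{PPAD Hardness at Constant Accuracy}\label{sec:hard}

The reduction passes through an intermediate object, a \emph{balance network}. After stating the source problem, we proceed in three steps.
\begin{enumerate}
\item Data exchange simulates every balance network built from a fixed finite set of rules (Sections~\ref{sec:instance} and~\ref{sec:simulate}).
\item A particular balance network lets each $k$-tuple of circuit nodes hear a constant fraction of its neighbors (Sections~\ref{sec:code} and~\ref{sec:network}).
\item Any such pattern of hearing yields a solution of the source problem (Section~\ref{sec:decode}).
\end{enumerate}

\subsection{The source problem}

A \emph{generalized circuit} has nodes with values in $[0,1]$ and gates with one output and at most two inputs $a,b$. Each node is the output of at most one gate, and cycles are allowed. A gate is \emph{$\eps_0$-satisfied} under the following conditions.
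\begin{itemize}
\item An arithmetic gate has output within $\eps_0$ of $\alpha$, $\alpha a$, $a$, $\clp(a+b)$, or $\clp(a-b)$, according to its type. Here $\alpha\in[0,1]$ is a rational parameter.
\item A comparison gate has output at least $1-\eps_0$ if $a<b-\eps_0$, and at most $\eps_0$ if $a>b+\eps_0$.
\item For \textsc{Or}, \textsc{And}, and \textsc{Not}, values at most $\eps_0$ are false and values at least $1-\eps_0$ are true. The output has the correct truth value whenever the truth values present at the inputs determine it.
\end{itemize}

\begin{theorem}[{\cite[Theorem~1.1]{PCP}}]\label{thm:pcp}
There are rational constants $0<\eps_0<1/10$ and $0<\delta_0<1$ such that it is $\PPAD$-hard to find an assignment that $\eps_0$-satisfies all but a $\delta_0$ fraction of the gates of a given generalized circuit.
\end{theorem}

\begin{lemma}[Source problem]\label{lem:source}
There are constants $0<\gamma<1$ and $d,\Lambda\ge1$, and a finite family $\mathcal F$ of rational piecewise-linear $\Lambda$-Lipschitz maps $[0,1]^2\to[0,1]$, for which the following problem is $\PPAD$-hard.

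\emph{Given:} a set $V$ whose size is a square, functions $f_\ell\in\mathcal F$ for $\ell\in V$, and maps $p,q:V\to V$ with $|p^{-1}(\ell)|+|q^{-1}(\ell)|\le d$ for all $\ell$.

\emph{Find:} $s\in[0,1]^V$ such that $|s_\ell-f_\ell(s_{p(\ell)},s_{q(\ell)})|\le\gamma$ for all but $\gamma|V|$ nodes $\ell$.
\end{lemma}
\begin{proof}
Take a circuit with $N$ gates. Delete unused nodes and pad to a square, so that $|V|\le12N$. Represent an arithmetic gate by its formula, with $\alpha$ rounded down to a multiple of $\eps_0/2$. Represent a comparison by $\clp(\frac12+\frac{b-a}{2\eps_0})$, and a Boolean gate by $\clp(3t-1)$ with $t=\max\{a,b\}$, $\min\{a,b\}$, or $1-a$. An output within $\eps_0/2$ of this function $\eps_0$-satisfies the gate. A node that is not an output gets the zero function, and an unused argument of $f_\ell$ points to $\ell$.

Call a node \emph{heavy} if it occupies more than $4/\delta_0$ input positions. There are at most $\delta_0N/2$ heavy nodes. Substitute the constant $0$ wherever one is read. We may then take $d=\lfloor4/\delta_0\rfloor+2$, $\Lambda=1/\eps_0$, and $\gamma=\min\{\eps_0/4,\delta_0/24\}$.

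Given a solution $s$, reset the heavy nodes to $0$. At most $\delta_0N/2+\gamma|V|\le\delta_0N$ gates fail. The unused tolerance $\eps_0/4$ also allows rounding every value to $O(1)$ bits.
\end{proof}

\subsection{Balance networks and the data-exchange instance}\label{sec:instance}

\begin{definition}[Balance network]
A \emph{balance network} is a simple undirected graph whose vertices are called \emph{hubs}. The \emph{state} $\sigma_A$ of a hub $A$ consists of a \emph{port} $a_{AB}\in[0,1]$ for each neighbor $B$ and a private vector $y^A\in[0,1]^{k_A}$, possibly empty. The \emph{rule} of $A$ consists of a continuous \emph{update} $G_A(\sigma_A)\in[0,1]^{k_A}$ and continuous \emph{transfers} $b_{AB}(\sigma_A)\in[0,4]$, such that $b_{AB}=0$ whenever $a_{AB}=0$. The \emph{net flow} from $A$ to $B$ is
\[
F_{AB}=\tfrac32(a_{AB}-a_{BA})+b_{AB}(\sigma_A)-b_{BA}(\sigma_B).
\]
An \emph{$\eta$-solution} is a choice of states such that, at every edge and every hub,
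\[
a_{AB}+a_{BA}=1,\qquad \|y^A-G_A(\sigma_A)\|_\infty\le\eta,\qquad\Bigl|\sum_BF_{AB}\Bigr|\le\eta.
\]
\end{definition}

Fix a finite set of rules and $\eta>0$. We construct an exchange instance for any network that uses only these rules. It depends on a small constant $\eta'>0$, chosen in Proposition~\ref{prop:simulate}.

\paragraph{Circuits for the rules.}
From now on, a \emph{gate} computes $\clp(o-s_1-\dots-s_r)$ from distinct inputs $s_1,\dots,s_r$, where $o$ is a rational offset. For $o=1$ this is the public-goods gate of~\cite{PP} used in~\cite{AC}. Such gates compute complements $1-s$, hence copies, and hence the clip of any affine form with integer coefficients and rational constant term. They also compute $\max\{s,s'\}=\clp(s+\clp(s'-s))$.

It follows that acyclic circuits uniformly approximate every continuous function $G$ from a cube to $[0,1]$. Indeed, we may first approximate $G$ by a Lipschitz function. For a large integer $M$, we then take the maximum of $\clp(G(\pi)-M\|\sigma-\pi\|_1)$ over the points $\pi$ of a fine rational grid, with the values $G(\pi)$ rounded to rationals.

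For each rule, fix an acyclic circuit with input $\sigma_A$ and two kinds of output gates, each accurate to within $\eta'$. There is one \emph{update output} for each coordinate of $G_A$. There are four \emph{transfer outputs} for each neighbor $B$, each computing $b_{AB}/4$. By inserting copies, we arrange that:
\begin{itemize}
\item each input is read by exactly one gate, which computes its complement;
\item each gate is read by at most two gates;
\item the outputs are distinct gates, are read by no gate, and read no input directly.
\end{itemize}
Finally, connect each update output in place of the corresponding input $y^A_i$. No gate reads itself.

\paragraph{Agents and constants.}
The agents are the hubs, one \emph{gate agent} for each gate of each hub, and one \emph{link agent} for each edge. Let $m$ be an integer that bounds all offsets $|o_i|$ and, for every hub, the number of its gates plus twice the number of its neighbors. Set
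\[
K=4m,\qquad Q=3m(K+1)+1,\qquad \chi_r(t)=\clp(4t-r+1)\quad(r=1,2,3,4).
\]
The ramp $\chi_r$ rises from $0$ to $1$ on the $r$th quarter of $[0,1]$.

\paragraph{Utilities.}
We postpone scaling into $[0,1]$ until Section~\ref{sec:final}. A gate agent $i$ of hub $A$ has utility $Kx_{Ai}$. The link agent $e$ of the edge $\{A,B\}$ has utility $(x_{Ae}+x_{Be})/2$.

For a gate $i$, let $\Out(i)$ be the set of gates that read it, except that $\Out(i)=\{B\}$ if $i$ is a transfer output for $B$. Let $z$ be the bundle of hub $A$. Each gate $i$ of $A$ contributes the two terms
\begin{equation}\label{eq:gateterms}
(K-o_i)\chi_2(z_i)+Q\chi_4(z_i),\qquad \Pi_i=\chi_3(z_i)\prod_{j\in\Out(i)}\chi_1(z_j).
\end{equation}
Each neighbor $B$, with link agent $e$, contributes the two terms
\begin{equation}\label{eq:linkterms}
\Pi_{AB}=2\chi_2(z_B)\chi_2(z_e)\chi_1(z_j),\qquad Q\chi_4(z_B)\chi_4(z_e),
\end{equation}
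where $j$ is the gate that reads the port $a_{AB}$. The utility of $A$ is the sum of these terms, each multiplied by its number of members. By Proposition~\ref{prop:shapley}, every member of a term is credited with the value of that term.

The terms~\eqref{eq:gateterms} and their analysis adapt the star of~\cite{AC}. The terms~\eqref{eq:linkterms} and the transfer outputs connect different stars.

\subsection{Stability and reciprocity enforce the rules}\label{sec:simulate}

Let $0<\eps\le1/4$, and fix an $\eps$-reciprocal exchange with no $\eps$-blocking coalition of size at most three.

\begin{lemma}[Credit targets]\label{lem:targets}
Every gate agent has credit within $2\eps$ of $K$. The link agent $e$ of $\{A,B\}$ has credit within $2\eps$ of $1$, and $x_{Ae},x_{Be}\ge1-2\eps$.
\end{lemma}
\begin{proof}
By reciprocity, gate and link agents have credit at most $K+1$. Every term of a hub has at most three members, including at least one such agent. So each hub has utility at most $3m(K+1)=Q-1$.

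In the coalition $\{A,i\}$, hub $A$ would obtain at least $Q$. Hence the gate agent $i$ already has utility at least $K-\eps$. In the coalition $\{A,B,e\}$, both hubs would obtain at least $Q$, from the second term in~\eqref{eq:linkterms}. Hence $e$ has utility at least $1-\eps$. Reciprocity now gives the bounds on credits.
\end{proof}

For a gate $i$ of hub $A$, let $\Sigma_i$ be the sum of the values $\Pi_j$ or $\Pi_{AB}$ of the gates or port that it reads. Call a transfer output for $B$ \emph{cut} if $x_{BA}<1/4$.

\begin{lemma}[Gate equations]\label{lem:gates}
Every edge satisfies $|\Pi_{AB}+\Pi_{BA}-1|\le2\eps$. Every gate satisfies $\Pi_i\le\clp(o_i-\Sigma_i)+2\eps$. Every gate that is not cut also satisfies $\Pi_i\ge\clp(o_i-\Sigma_i)-2\eps$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:targets} gives
\begin{equation}\label{eq:credit}
\bigl|(K-o_i)\chi_2(z_i)+Q\chi_4(z_i)+\Pi_i+\Sigma_i-K\bigr|\le2\eps.
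\end{equation}
If $z_i\le1/4$, the credit of $i$ is $\Sigma_i\le2m<K-2\eps$, which is impossible. Thus $\chi_1(z_i)=1$ for all gates.

If the second term in~\eqref{eq:linkterms} were positive, then $\Pi_{AB}=2$, which exceeds the credit of $e$. So that term vanishes at both hubs, and the credit of $e$ is $\Pi_{AB}+\Pi_{BA}$. This proves the first claim.

If $z_i\le1/2$, then $\Pi_i=0$. Otherwise~\eqref{eq:credit} gives $\Pi_i\le o_i-\Sigma_i+2\eps$. Since $\Pi_i\le1$, the upper bound follows. If $z_i\le3/4$, then~\eqref{eq:credit} gives $\Pi_i\ge o_i-\Sigma_i-2\eps$. If $z_i>3/4$ and $i$ is not cut, then $\Pi_i=1$. Since $\Pi_i\ge0$, the lower bound follows.
\end{proof}

\begin{proposition}[Simulation]\label{prop:simulate}
There are $\eta',\eps>0$, depending only on the rules and on $\eta$, such that an $\eta$-solution of the network can be computed from the exchange in polynomial time.
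\end{proposition}
\begin{proof}
Set $a_{AB}=\min\{1,\Pi_{AB}\}$, and let $y^A$ list the values $\Pi_i$ of the update outputs. Note that $\clp(1-\Pi_{AB})=1-a_{AB}$. Compare each $\Pi_i$ with the exact value of gate $i$ in the acyclic circuit on input $\sigma_A$. By Lemma~\ref{lem:gates} and induction, the two differ by at most $C\eps$, where $C$ depends only on the circuits. For a cut gate we obtain only the upper bound, but no gate reads a cut gate. In particular,
\[
\|y^A-G_A(\sigma_A)\|_\infty\le\eta'+C\eps.
\]
Let $\tilde b_{AB}$ be the sum of the values $\Pi_i$ of the four transfer outputs for $B$. Then
\[
|\tilde b_{AB}-b_{AB}(\sigma_A)|\le4(\eta'+C\eps).
\]
This holds for cut outputs too: in that case $a_{AB}=0$, so $b_{AB}=0\le\tilde b_{AB}$.

The utility of $A$ equals the credit it gives out. This consists of the credits of its gate agents and, for each neighbor $B$, the amount $\Pi_{AB}$ to the link agent and $\Pi_{AB}+\tilde b_{AB}$ to $B$. Hub $A$ earns the utilities of its gate agents, $x_{Ae}/2$ from each link agent, and $\Pi_{BA}+\tilde b_{BA}$ from each neighbor. Therefore
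\[
-\Delta_A-\sum_{\text{gates $i$ of $A$}}\Delta_i=\sum_B\Bigl(2\Pi_{AB}-\Pi_{BA}-\frac{x_{Ae}}2+\tilde b_{AB}-\tilde b_{BA}\Bigr).
\]
The left side has absolute value at most $(m+1)\eps$. On the right, $x_{Ae}$ is within $4\eps$ of $\Pi_{AB}+\Pi_{BA}$, and $|\Pi_{AB}-a_{AB}|\le2\eps$. So each summand is within $8(\eta'+C\eps)+8\eps$ of $F_{AB}$.

Finally, change one port of each edge by at most $2\eps$ so that $a_{AB}+a_{BA}=1$. The rules are uniformly continuous, and they bound the degrees of the hubs. Choosing first $\eta'$, and then $\eps$ once the circuits are fixed, gives an $\eta$-solution.
\end{proof}

\subsection{A code for attenuated messages}\label{sec:code}

The decoder in the next lemma returns a weight $h$ and a weighted estimate $E$. Shrinking symbols toward zero can lower the weight, but it cannot produce a wrong message. Let $\xi=1/200$.

\begin{lemma}[Code]\label{lem:code}
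For every $k\ge1$ and $\rho>0$ there are an integer $J$ and continuous maps
\[
\varphi_1,\dots,\varphi_J:[0,1]^k\to[-1,1],\qquad h:\mathbb R^J\to[0,1],\qquad E:\mathbb R^J\to[0,1]^k,
\]
with $E_i\le h$ for all $i$, that have the following property. Let $y\in[0,1]^k$, $\theta\in[0,1]^J$, and $r\in\mathbb R^J$ satisfy $|r_j-\theta_j\varphi_j(y)|\le\xi$ for all $j$. Then
\[
\|E(r)-h(r)y\|_\infty\le\rho.
\]
If moreover $\theta_j=1$ for at least $J/3$ indices, then $h(r)=1$.
\end{lemma}
\begin{proof}
The wave $\psi(t)=4\operatorname{dist}(t,\mathbb Z)-1$ is $4$-Lipschitz and maps the uniform distribution modulo $1$ to the uniform distribution on $[-1,1]$. Let $M=\lceil11/\rho\rceil$. Draw $(\omega_0,\omega)$ uniformly from $[0,1)\times[0,M)^k$, and put $\varphi(y)=\psi(\omega_0+\langle\omega,y\rangle)$.

Call $y'$ \emph{far} from $y$ if $\|y-y'\|_\infty>\rho$. In that case, one of the independent summands of $\langle\omega,y-y'\rangle$ is uniform on an interval of length at least $11$. So $\langle\omega,y-y'\rangle$ has density at most $12/11$ modulo $1$. Since $\omega_0$ is uniform and independent, $(\varphi(y),\varphi(y'))$ has density at most $12/11$ with respect to the uniform distribution on $[-1,1]^2$.

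Write $I(s)$ for the segment between $0$ and $s$. For independent uniform $s,s'\in[-1,1]$, the probability that $s'$ is within $5\xi$ of $I(s)$ is at most $\E(|s|+10\xi)/2=11/40$. Hence $\varphi(y')$ is within $5\xi$ of $I(\varphi(y))$ with probability at most $3/10$.

Round all coordinates of $(\omega_0,\omega)$ down to multiples of $1/(800(k+1))$. This changes $\varphi$ by at most $\xi$ everywhere. Let $\varphi_1,\dots,\varphi_J$ correspond to the equally likely rounded outcomes. For all far pairs $y,y'$, we then have
\begin{equation}\label{eq:far}
\#\bigl\{j:\operatorname{dist}\bigl(\varphi_j(y'),I(\varphi_j(y))\bigr)\le3\xi\bigr\}\le\tfrac3{10}J.
\end{equation}
Define
\[
S(y',r)=\frac1J\sum_j\clp\Bigl(2-\frac{|r_j-\varphi_j(y')|}\xi\Bigr),\qquad W(y',r)=\clp\bigl(30S(y',r)-9\bigr),
\]
and let $h(r)=\max_{y'}W(y',r)$ and $E_i(r)=\max_{y'}W(y',r)y'_i$. The maxima range over $[0,1]^k$, so these functions are continuous.

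Let $y,\theta,r$ be as in the statement. If $y'$ is far from $y$, only the indices counted in~\eqref{eq:far} contribute to $S(y',r)$, so $W(y',r)=0$. This gives $|E_i(r)-h(r)y_i|\le\rho$. Each index with $\theta_j=1$ contributes $1/J$ to $S(y,r)$. If there are at least $J/3$ of them, then $W(y,r)=1$.
\end{proof}

\subsection{The network}\label{sec:network}

Fix an instance of the problem in Lemma~\ref{lem:source}.

\paragraph{Choice of constants.}
Set
\[
\kappa=\frac\gamma{50000\Lambda},\qquad\tau=\frac{\gamma\kappa}{100},\qquad\rho=\frac\tau{32\Lambda},\qquad g=\frac1{1000},\qquad\eta=\min\Bigl\{\frac\tau2,g^2\Bigr\}.
\]
Let $M_0$ be the adjacency matrix of the $8$-regular Margulis--Gabber--Galil graph on $V$. Its nontrivial eigenvalues have absolute value at most $5\sqrt2<8$~\cite[Section~8]{HLW}. Let $M_1$ be the adjacency matrix of the simple graph that joins each $\ell$ to $p(\ell)$ and $q(\ell)$, with positive diagonal entries chosen to make all row sums $d+3$. A suitable constant power of $(M_0+M_1)/(d+11)$ is a symmetric stochastic matrix $P$ such that:
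\begin{itemize}
\item $P$ has Euclidean operator norm at most $\tau^2$ on vectors of mean zero;
\item its entries are multiples of $1/D$, for a constant $D$;
\item $P(\ell,\ell)$, $P(\ell,p(\ell))$, and $P(\ell,q(\ell))$ are positive for every $\ell$.
\end{itemize}
Let $k=\lceil128(d+1)D/(\gamma\tau)\rceil$, and take the code of Lemma~\ref{lem:code} for $k$ and $\rho$. For $v,w\in V^k$, put $P_k(v,w)=\prod_iP(v_i,w_i)$.

\paragraph{Hubs.}
Every $v\in V^k$ is a hub, called a \emph{center}, with a private vector $y^v\in[0,1]^k$. Between distinct centers $v$ and $w$ we place $D^kP_k(v,w)$ \emph{channels}. A channel consists of $J$ \emph{wires}, indexed by $j\in[J]$. A wire is a path $v,B,B',w$ through two new hubs, its \emph{terminals}, which have no private vectors.

\paragraph{Transfers.}
We describe the end of a wire of index $j$ at $v$. The other end is symmetric, and its quantities carry primes. Write
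\[
a=a_{Bv},\qquad t=a_{BB'},\qquad\zeta=3a-\tfrac32,\qquad s=\varphi_j(y^v).
\]
Let $\bar\zeta$ be $\zeta$ truncated to $[-1,1]$, and let $\theta(t)=\clp(20t)$. The transfers are
\begin{align*}
b_{vB}&=\theta(a_{vB})(2+s),\\
b_{BB'}&=g\,\theta(t)(1+\bar\zeta),\\
b_{Bv}&=\theta(a)\,Y,\qquad\text{where }Y=2-\tfrac32(2t-1)-b_{BB'}+g\,\theta(1-t).
\end{align*}
We have $Y\in[0,4]$. So each transfer lies in $[0,4]$, depends only on the state of its sender, and vanishes with its port.

\paragraph{Updates.}
The \emph{reading} of this wire at $v$ is $(\frac32-3a_{vB}-s)/g$, which is a function of the state of $v$. The $J$ readings of a channel form a vector $r$. Let $h_{vw}$ and $E_{vw}$ be the averages of $h(r)$ and $E(r)$, as read at $v$, over the channels between $v$ and $w$. Put $h_{vv}=1$ and $E_{vv}=y^v$. For $i\in[k]$ and $\ell$ with $P(v_i,\ell)>0$, define
\begin{equation}\label{eq:R}
H_{v,i}(\ell)=\E[h_{vw}\mid w_i=\ell],\qquad
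\widehat R_{v,i}(\ell)=\frac{\E[(E_{vw})_i\mid w_i=\ell]}{\max\{H_{v,i}(\ell),1/16\}}\in[0,1],
\end{equation}
where $w$ is drawn from $P_k(v,\cdot)$. With $\ell=v_i$, the $i$th coordinate of the update $G_v$ is
\[
(1-\kappa)\widehat R_{v,i}(\ell)+\kappa f_\ell\bigl(\widehat R_{v,i}(p(\ell)),\widehat R_{v,i}(q(\ell))\bigr).
\]

The network has $O(|V|^k)$ hubs. All terminals have the same rule. The rule of a center $v$ is determined by the following data for each $i$: the function $f_{v_i}$, the list of nonzero entries in row $v_i$ of $P$, and the positions of $v_i,p(v_i),q(v_i)$ in that list. Thus, up to renaming neighbors, all rules come from one finite set that does not depend on the instance.

Now fix an $\eta$-solution. Call a wire \emph{intact toward $v$} if $t'\ge1/20$, that is, if $\theta(t')=1$.

\begin{lemma}[Wires]\label{lem:wire}
The reading of a wire at $v$ is within $\xi$ of $\theta(t')\varphi_j(y^w)$. Every wire is intact in at least one direction. At least a $0.44$ fraction of the wires at each center are intact toward it.
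\end{lemma}
\begin{proof}
We have $a_{vB}=1-a$ and $t'=1-t$. Substituting the transfers gives
\begin{equation}\label{eq:terminal}
F_{Bv}+F_{BB'}=\zeta-s-g\theta(t')\bar\zeta'-\bigl(1-\theta(a)\bigr)Y+\bigl(1-\theta(1-a)\bigr)(2+s).
\end{equation}
If $a<1/20$, then $\zeta<-1.35$ and the last summand vanishes, so~\eqref{eq:terminal} is below $-0.35+g<-\eta$. If $a>19/20$, it similarly exceeds $\eta$. Hence $\theta(a)=\theta(1-a)=1$, and
\[
|\zeta-s-g\theta(t')\bar\zeta'|\le\eta.
\]
The same inequality at $B'$ gives $|\bar\zeta'-s'|\le g+\eta$. So the reading $(\zeta-s)/g$ is within $\eta/g+g+\eta\le3g\le\xi$ of $\theta(t')s'$. The second claim follows from $t+t'=1$.

For the third claim, note that $|F_{vB}-F_{BB'}|\le\eta$ on every wire at $v$, and $|\sum_BF_{vB}|\le\eta$. So the average of $F_{BB'}$ over these wires is at most $2\eta$. Since $F_{BB'}\ge\frac32(1-2t')-2g$, the average of $t'$ is at least $\frac12-\frac23(\eta+g)\ge0.49$. The wires with $t'<1/20$ contribute at most $0.05$ to this average.
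\end{proof}

Define $R_{v,i}(\ell)$ like $\widehat R_{v,i}(\ell)$ in~\eqref{eq:R}, with $h_{vw}y^w_i$ in place of $(E_{vw})_i$.

\begin{proposition}[Hearing]\label{prop:hear}
For all $v$, all $w$ with $P_k(v,w)>0$, and all $i$, writing $\ell=v_i$, we have
\begin{gather}
\sum_{w'}P_k(v,w')h_{vw'}\ge\tfrac18,\qquad h_{vw}+h_{wv}\ge1,\label{eq:hear}\\
\bigl|y^v_i-(1-\kappa)R_{v,i}(\ell)-\kappa f_\ell\bigl(R_{v,i}(p(\ell)),R_{v,i}(q(\ell))\bigr)\bigr|\le\tau.\label{eq:update}
\end{gather}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:wire}, Lemma~\ref{lem:code} applies at both ends of every channel. Let $\pi$ be the fraction of channels at $v$ in which at least a third of the wires are intact toward $v$. Then $\pi+(1-\pi)/3\ge0.44$, so $\pi\ge1/8$. These channels have weight $1$, and $h_{vv}=1$, which gives the first inequality. In every channel, at least half of the wires are intact in one common direction, which gives the second.

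Finally, $\|E_{vw}-h_{vw}y^w\|_\infty\le\rho$, so $|\widehat R-R|\le16\rho$. The left side of~\eqref{eq:update} is therefore at most $\eta+16\Lambda\rho\le\tau$.
\end{proof}

\subsection{Decoding the source solution}\label{sec:decode}

Call a center $v$ \emph{deaf} in coordinate $i$ if $H_{v,i}(\ell)<1/16$ for some $\ell$ with $P(v_i,\ell)>0$. The \emph{cloud} of $\ell$ in coordinate $i$ is $\{v:v_i=\ell\}$. It is \emph{good} if at most a $\tau/2$ fraction of its centers are deaf in that coordinate.

\begin{lemma}[A good coordinate]\label{lem:coordinate}
There is a coordinate $i$ in which, for all but $\gamma|V|$ nodes $\ell$, the clouds of $\ell$, $p(\ell)$, and $q(\ell)$ are good.
\end{lemma}
\begin{proof}
Fix $v$ and draw $w$ from $P_k(v,\cdot)$. The coordinates of $w$ are independent. So the functions $H_{v,i}(w_i)-\E h_{vw}$ are the projections of $h_{vw}-\E h_{vw}$ onto mutually orthogonal subspaces, and
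\[
\sum_i\Var H_{v,i}(w_i)\le\Var h_{vw}\le\tfrac14.
\]
Since $\E h_{vw}\ge1/8$ and each possible value of $w_i$ has probability at least $1/D$, a deaf coordinate contributes at least $1/(256D)$. Thus $v$ is deaf in at most $64D$ coordinates.

Hence, in some coordinate, at most a $64D/k$ fraction of all centers are deaf. By Markov's inequality, at most a fraction $128D/(k\tau)\le\gamma/(d+1)$ of its clouds are not good. Each of them affects at most $d+1$ nodes $\ell$.
\end{proof}

Fix this coordinate $i$. Deleting it identifies every cloud with $\Omega=V^{k-1}$. Let $\mu$ be the uniform distribution on $\Omega$, and let $P'=P_{k-1}$. This tensor power of $P$ also has norm at most $\tau^2$ on vectors of mean zero. Chebyshev's inequality and the expander mixing lemma give, for all $S,S'\subseteq\Omega$,
\begin{gather}
\mu\{\omega:|P'(\omega,S)-\mu(S)|>\tau\}\le\tau^2,\label{eq:sample}\\
\sum_{\omega\in S}\mu(\omega)P'(\omega,S')\ge\mu(S)\mu(S')-\tau^2.\label{eq:mix}
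\end{gather}

Let $X_\ell(\omega)=y^v_i$, where $v$ is the center at position $\omega$ in the cloud of $\ell$. Let $M_\ell$ be the largest number with $\mu(X_\ell\ge M_\ell)\ge\tau$, and $m_\ell$ the smallest with $\mu(X_\ell\le m_\ell)\ge\tau$. The set of \emph{outliers} $O_\ell=\{X_\ell\notin[m_\ell,M_\ell]\}$ has measure at most $2\tau$. We decode $s_\ell$ as a median of $X_\ell$, so that $m_\ell\le s_\ell\le M_\ell$.

Call a center $v$ at position $\omega$ in the cloud of $\ell$ \emph{typical} if it is not deaf and $P'(\omega,O_{\ell'})\le3\tau$ for each $\ell'\in\{\ell,p(\ell),q(\ell)\}$. By~\eqref{eq:sample}, the atypical centers of a good cloud have measure at most $\tau/2+3\tau^2<\tau-\tau^2$.

At a typical center, $R_{v,i}(\ell')$ is the mean of $X_{\ell'}$ under the distribution
\begin{equation}\label{eq:nu}
\nu(\omega')=\frac{P'(\omega,\omega')h_{vw}}{H_{v,i}(\ell')},\qquad\text{which satisfies}\quad P'(\omega,\omega')h_{vw}\le\nu(\omega')\le16P'(\omega,\omega').
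\end{equation}
Here $w$ is the center at position $\omega'$ in the cloud of $\ell'$. In particular $\nu(O_{\ell'})\le48\tau$, so
\begin{equation}\label{eq:range}
m_{\ell'}-48\tau\le R_{v,i}(\ell')\le M_{\ell'}+48\tau.
\end{equation}

\begin{lemma}[Agreement]\label{lem:agree}
If the cloud of $\ell$ is good, then $M_\ell-m_\ell\le24004\kappa$.
\end{lemma}
\begin{proof}
We drop the subscript $\ell$ and name the centers of this cloud by their positions. Let $\omega$ be typical, and let $\nu_\omega$ be the distribution~\eqref{eq:nu} with $\ell'=\ell$. By~\eqref{eq:update}, $|X(\omega)-\E_{\nu_\omega}X|\le\kappa+\tau$. Since $49\tau\le\kappa$,
\begin{equation}\label{eq:deficit}
\E_{\nu_\omega}(M-X)_+=M-\E_{\nu_\omega}X+\E_{\nu_\omega}(X-M)_+\le M-X(\omega)+2\kappa.
\end{equation}

We first show that $S^+=\{X\ge M-4\kappa\}$ is large. The typical centers with $X(\omega)\ge M$ have measure more than $\tau^2$. For each of them, \eqref{eq:deficit} and Markov's inequality give $\nu_\omega(S^+)\ge1/2$, and hence $P'(\omega,S^+)\ge1/32$. By~\eqref{eq:sample}, $\mu(S^+)\ge1/32-\tau$. So the set $T^+$ of typical centers in $S^+$ has measure at least $1/32-2\tau\ge1/40$. By symmetry, the same holds for the set $T^-$ of typical centers with $X\le m+4\kappa$.

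Suppose that $\Gamma=M-m-4\kappa$ is positive, as otherwise we are done. On $T^-$ we have $M-X\ge\Gamma$. So for $\omega\in T^+$, \eqref{eq:nu} and~\eqref{eq:deficit} give
\[
\sum_{\omega'\in T^-}P'(\omega,\omega')h_{\omega\omega'}\le\nu_\omega(T^-)\le\frac{6\kappa}\Gamma.
\]
The same bound holds with $T^+$ and $T^-$ exchanged. Using~\eqref{eq:mix}, the second inequality in~\eqref{eq:hear}, and the symmetry of $P'$, we obtain
\[
\frac1{2000}\le\frac1{1600}-\tau^2\le\sum_{\omega\in T^+,\ \omega'\in T^-}\mu(\omega)P'(\omega,\omega')\bigl(h_{\omega\omega'}+h_{\omega'\omega}\bigr)\le\frac{12\kappa}\Gamma.
\]
Thus $\Gamma\le24000\kappa$.
\end{proof}

\begin{lemma}[Decoding]\label{lem:decode}
If the clouds of $\ell$, $p(\ell)$, and $q(\ell)$ are good, then $|s_\ell-f_\ell(s_{p(\ell)},s_{q(\ell)})|\le\gamma$.
\end{lemma}
\begin{proof}
Let $f^*=f_\ell(s_{p(\ell)},s_{q(\ell)})$, and let $v$ be typical in the cloud of $\ell$. By~\eqref{eq:range} and Lemma~\ref{lem:agree}, $R_{v,i}(p(\ell))$ and $R_{v,i}(q(\ell))$ are within $25000\kappa$ of $s_{p(\ell)}$ and $s_{q(\ell)}$. So the value of $f_\ell$ in~\eqref{eq:update} is within $25000\Lambda\kappa=\gamma/2$ of $f^*$.

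Choose a typical $v$ with $y^v_i\ge M_\ell$. Then~\eqref{eq:update} and~\eqref{eq:range} give
\[
M_\ell\le(1-\kappa)(M_\ell+48\tau)+\kappa(f^*+\gamma/2)+\tau.
\]
Hence $M_\ell\le f^*+\gamma/2+49\tau/\kappa\le f^*+\gamma$. A typical center with $y^v_i\le m_\ell$ likewise gives $m_\ell\ge f^*-\gamma$. The median $s_\ell$ lies between $m_\ell$ and $M_\ell$.
\end{proof}

\subsection{Hardness}\label{sec:final}

\begin{theorem}\label{thm:main}
There are absolute constants $\eps_*>0$ and $m$ such that, for continuous monotone lattice-supermodular utilities with Shapley shares, it is $\PPAD$-hard to find an $\eps_*$-reciprocal, $\eps_*$-core-stable exchange. This remains true under all of the following restrictions together:
\begin{enumerate}
\item each utility depends on at most $m$ donors, and each donor affects at most $m$ utilities;
\item each utility takes values in $[0,1]$ and is a sum of terms with at most three members;
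\item utilities and shares are $1$-Lipschitz and can be evaluated exactly in polynomial time;
\item only coalitions of at most three agents may deviate.
\end{enumerate}
\end{theorem}
\begin{proof}
Given an instance of the problem in Lemma~\ref{lem:source}, build the network of Section~\ref{sec:network}. Its rules come from a fixed finite set, and $\eta$ is an absolute constant. So the circuits, the bound $m$, and the accuracy $\eps$ of Proposition~\ref{prop:simulate} can be fixed once for all instances. The resulting exchange instance has $O(|V|^k)$ agents and is built in polynomial time.

Up to renaming donors, only finitely many utilities occur. They and their shares are explicit sums of products of rational piecewise-linear functions. Choose an integer $Z$ that bounds all their values and Lipschitz constants, divide all utilities by $Z$, and set $\eps_*=\eps/Z$. Shares scale by the same factor. Together with Proposition~\ref{prop:shapley}, this gives supermodularity and properties (1)--(3).

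Take an $\eps_*$-reciprocal exchange with no $\eps_*$-blocking coalition of size at most three. Proposition~\ref{prop:simulate} turns it into an $\eta$-solution of the network. For each of the $k$ coordinates, compute the vector of cloud medians. By Lemmas~\ref{lem:coordinate} and~\ref{lem:decode}, one of these vectors solves the source problem, and we find it by checking each.
\end{proof}

\begin{corollary}
Consider monotone lattice-supermodular utilities with Shapley shares, where utilities and shares have a constant Lipschitz bound and can be evaluated in polynomial time. For every fixed $\eps\in(0,\eps_*]$, finding an $\eps$-reciprocal, $\eps$-core-stable exchange is $\PPAD$-complete. Unless $\PPAD\subseteq\FP$, the problem has no PTAS, and the coalition size in Theorem~\ref{thm:main} cannot be lowered to two.
\end{corollary}
\begin{proof}
Membership is proved in~\cite{ACGM}. A solution at accuracy $\eps\le\eps_*$ is also one at accuracy $\eps_*$, so Theorem~\ref{thm:main} gives hardness. The last claim follows from Theorem~\ref{thm:pairs}.
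\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} H.~Akrami and B.~Ray Chaudhury. The complexity of fair and stable data exchange. arXiv:2611.27438, 2026.

\bibitem{ACGM} H.~Akrami, B.~Ray Chaudhury, J.~Garg, and A.~Murhekar. On the theoretical foundations of data exchange economies. arXiv:2412.01968.

\bibitem{BPR} Y.~Babichenko, C.~Papadimitriou, and A.~Rubinstein. Can almost everybody be almost happy? In \emph{ITCS}, 2016.

\bibitem{BGIKMS} A.~Bhaskara, S.~Gollapudi, S.~Im, K.~Kollias, K.~Munagala, and G.~S. Sankar. Data exchange markets via utility balancing. In \emph{WWW}, 2024.

\bibitem{HZ} M.~Braverman, J.~Liu, E.~Xue, and C.~Zhou. Hardness of approximate Hylland--Zeckhauser equilibria. arXiv:2606.00951, 2026.

\bibitem{Pure} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 2024.

\bibitem{Fisher} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD. arXiv:2604.27276, 2026.

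\bibitem{HPY} R.~Hakim, C.~Papadimitriou, and M.~Yannakakis. Fair data-exchange mechanisms. arXiv:2602.11417, 2026.

\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS}, 43:439--561, 2006.

\bibitem{Myerson} R.~B. Myerson. Conference structures and fair allocation rules. \emph{International Journal of Game Theory}, 9:169--182, 1980.

\bibitem{PCP} OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, 25 September 2026. \url{https://github.com/openai/math}, result 136.

\bibitem{PP} C.~Papadimitriou and B.~Peng. Public goods games in directed networks. In \emph{EC}, 2021.

\bibitem{RR} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. In \emph{NIPS}, 2007.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27:763--803, 1998.

\bibitem{Rub} A.~Rubinstein. Inapproximability of Nash equilibrium. \emph{SIAM Journal on Computing}, 47:917--959, 2018.

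\bibitem{Song} J.~Song et al. On the existence and complexity of core-stable data exchanges. 2025.

\bibitem{TSCM} Y.~B. Tang, J.~Song, B.~Ray Chaudhury, and R.~Mehta. The stability of data exchange in competitive markets. arXiv:2611.01468, 2026.

\bibitem{TV} L.~Tseng and N.~Vaidya. Iterative approximate consensus in the presence of Byzantine link failures. arXiv:1401.6615, 2014.

\end{thebibliography}
\end{document}
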